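\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\dd}{{\rm d}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\title{Boundedness of $c_2$ Geometries\\ via Reductions of Conic Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

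\begin{document}
\maketitle

\begin{abstract}
We prove that, away from finitely many characteristics, the $c_2$ invariant of a logarithmically divergent graph either vanishes or is the point-count of a Calabi--Yau double cover of a tower of conic bundles. This variety has the smallest dimension that any model of the $c_2$ can have. In each dimension the varieties so obtained lie, up to birational equivalence, in finitely many algebraic families, whatever the loop order. This is a version for families of Schnetz's sparsity conjecture, and it holds without the restriction to $\phi^4$ theory. In contrast to the full point-counts of graph hypersurfaces, $c_2$ invariants are therefore not universal: a general quartic surface over $\QQ$ never occurs. The proof extends quadratic denominator reduction to a procedure which does not stop before it reaches the dimension of the $c_2$.
\end{abstract}

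\section{Introduction}

Throughout, $G$ is a connected graph with $h\geq2$ independent cycles and $2h$ edges. Such graphs are called logarithmically divergent. The Kirchhoff polynomial of $G$ is
\[
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e,
\]
with $T$ running through the spanning trees. If $G$ has no subdivergences, the projective integral of $\Psi_G^{-2}$ over positive $\alpha_e$ is the Feynman period of $G$. Write $[X]_q$ for the number of $\FF_q$-points of a scheme $X$, and $[F]_q$ for the number of zeros of a polynomial $F$. The $c_2$ invariant \cite{K3,SFq} is the sequence
\[
c_2^{(q)}(G)\equiv[\Psi_G]_q/q^2\mod q .
\]
It is the main tool for detecting the geometry behind periods which cannot be calculated.

Which geometries occur? For the full counts $[\Psi]_q$ of arbitrary graphs, Belkale and Brosnan showed that in a suitable sense all of them do \cite{BB}. The data on $c_2$ invariants look very different: in low dimensions one finds short lists of Legendre symbols and modular forms \cite{BSmod,Sc2}. Schnetz conjectured that in $\phi^4$ theory each dimension contains only finitely many $c_2$ invariants, to all loop orders \cite{Snum}. He also asked for a description of the geometries that can occur \cite{Sc2}.

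The geometry of a given $c_2$ is found by eliminating variables. Denominator reduction \cite{Br} and its quadratic version \cite{Sc2} do this one edge at a time. They have exposed K3 surfaces and Calabi--Yau threefolds in small graphs \cite{K3,Logan}, and Schnetz and Yeats carried them through hourglass chains of arbitrary length \cite{SY}. In general, however, they stop when the next variable does not enter in the required form. So they say little about how complicated a $c_2$ of small dimension can be if the graph is large.

Here we answer this question. By \emph{almost all} $q$ we mean all prime powers outside finitely many characteristics. Following \cite{Sc2,Snum}, a \emph{model} of $c_2(G)$ is a scheme $X$ of finite type over $\ZZ$ such that $c_2^{(q)}(G)\equiv a+b[X]_q$ for fixed integers $a$, $b$ and almost all $q$. The \emph{dimension} of $c_2(G)$ is the least dimension of $X_\QQ$ for a model $X$. We call a variety of dimension $m\geq1$ \emph{Calabi--Yau} if it is geometrically birational to a projective variety with canonical singularities, trivial canonical class, and $H^i(\cO)=0$ for $0<i<m$.

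\begin{Theorem}\label{main}
Suppose that $c_2(G)$ is nonzero in infinitely many characteristics, and let $d$ be its dimension. Then there is a smooth projective $\QQ$-scheme $Y$ of dimension $d$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For almost all $q$,
\begin{equation}\label{maineq}
c_2^{(q)}(G)\equiv(-1)^d\big(1-[Y]_q\big)\mod q.
\end{equation}
\item[\rm(b)] $Y$ is birational to a double cover of $T_d$, where $T_d\to\dots\to T_1\to T_0=\Spec\QQ$ is a sequence of morphisms whose generic fibres are smooth conics. For $0\leq i<d$ the generic fibre of $Y$ over $T_i$ is Calabi--Yau. In particular, if $d\geq1$ then $Y$ is Calabi--Yau and is fibred in curves of genus one.
\item[\rm(c)] $Y_\CC$ is birational to a fibre of a projective morphism $\mathcal Y_d\to S_d$ of complex schemes of finite type which depends only on $d$.
\end{enumerate}
\end{Theorem}

Part (c) is not a general property of Calabi--Yau varieties. It fails for K3 surfaces, and for threefolds it is a well-known open problem. Part (b) already excludes the most obvious candidates for a $c_2$ of dimension two.

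\begin{Corollary}\label{quartic}
Let $f$ be an integral quartic form in four variables which lies outside a certain thin set. Then there are no graph $G$ and integers $a$, $b\neq0$ with $c_2^{(q)}(G)\equiv a+b[f]_q$ for almost all $q$.
\end{Corollary}

The proof of Theorem~\ref{main} views a denominator as a differential form on a tower of conic bundles. Quadratic denominator reduction takes a residue in the top variable of the tower. We show that one can take a residue at \emph{any} level that carries a pole, and that the levels above it can be rebuilt into a tower of the same kind. The process ends only when no pole is left.

The tools come from birational geometry. The variety $Y$ is closely related to Koll\'ar's source of a log canonical centre, and we use his theorem on $\PP^1$-links \cite{Kol}. Our Lemma~\ref{path} is modelled on the connectedness of essential skeleta \cite{MN}. Part (c) follows from (b) by a theorem of Han and Jiang \cite{HJ}, which builds on work of Birkar; see also \cite{BDS} for elliptic Calabi--Yau varieties and \cite{Mor} for towers of conic fibrations in another context. The link between the $c_2$ and Hodge theory goes back to \cite{BD}, and congruences of the kind used in Section~\ref{seccount} are studied in \cite{BBE}. What is new is the reduction theorem for towers, Theorem~\ref{reduce}, and its consequences for the $c_2$.

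Section~\ref{secback} collects the background. Section~\ref{secred} contains the reductions and the proof of Theorem~\ref{main}. In Section~\ref{secgeo} we turn to small dimensions and prove Corollary~\ref{quartic}.

We do not prove Schnetz's conjecture itself. Theorem~\ref{main} confines the geometries of each dimension to finitely many families, for all graphs, but it does not show that $\phi^4$ theory meets each family in finitely many points. The families are not explicit, and the excluded characteristics depend on $G$.

\section{Background}\label{secback}

\subsection{Denominator reduction}

Choose three edges $1,2,3$ of $G$ and form the product of Dodgson polynomials
\[
F=\Psi_G^{13,23}\Psi_{G,3}^{1,2}.
\]
It depends on $n=2h-3$ variables, which we rename $\alpha_1,\dots,\alpha_n$. We need only three facts about it, see \cite[Theorem~29]{K3} and \cite[Sections~2.1 and~2.4]{SY}. It has degree at most two in each variable, it is zero or homogeneous of degree $n$, and
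\begin{equation}\label{c2F}
c_2^{(q)}(G)\equiv-[F]_q\mod q .
\end{equation}
If $F=0$ then the $c_2$ vanishes, so we assume $F\neq0$.

Quadratic denominator reduction \cite{Sc2} starts from $F^2$ and eliminates a variable $\alpha$ by the rules
\begin{equation}\label{qdr}
(A\alpha^2+B\alpha+C)^2\mapsto B^2-4AC,\qquad
(A\alpha^2+B\alpha+C)(H\alpha+J)^2\mapsto AJ^2-BHJ+CH^2 .
\end{equation}
Both rules calculate the square of a residue. This is the point of view that we generalize.

\subsection{Square forms}

All fields have characteristic zero. Let $L/k$ be finitely generated with transcendence basis $t_1,\dots,t_m$. A \emph{square form} on $L/k$ is an expression
\[
\sigma=\frac{(\dd t_1\wedge\dots\wedge\dd t_m)^2}{f},\qquad f\in L^\times .
\]
It is the square of the form $\omega=\dd t_1\wedge\dots\wedge\dd t_m/y$ on the \emph{double cover} $\widetilde L=L[y]/(y^2-f)$. The double cover is either a field or a product of two copies of $L$.

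A \emph{place} of $L/k$ is the valuation $w=\ord_E$ of a prime divisor $E$ on a normal model of $L$. We write $L_w$ for its residue field and put
\[
a(w)=1+\tfrac12\ord_E\sigma .
\]
On a normal model $X$ let $\Delta_X=-\frac12\operatorname{div}\sigma$. Then $2(K_X+\Delta_X)\sim0$, and $a(w)$ is the log discrepancy of $w$ for the pair $(X,\Delta_X)$. We call $\sigma$ \emph{logarithmic} if $a(w)\geq0$ for all $w$. In this case a place with $a(w)=0$ is a \emph{pole}. At a pole with local parameter $u$ we have $\sigma=(\dd u/u)^2\wedge\tau$, and $\Res_w\sigma=\tau|_{u=0}$ is a square form on $L_w/k$.

If $w'$ extends $w$ to a finite extension of $L$ with ramification index $e$, then
\begin{equation}\label{ram}
a(w')=e\,a(w),\qquad\text{and at a pole}\quad\Res_{w'}\sigma=e^2\Res_w\sigma .
\end{equation}
The same holds with $e=1$ for algebraic extensions of $k$. In particular, $\sigma$ is logarithmic if and only if $\omega$ has logarithmic poles on a smooth projective model of $\widetilde L$. If $\sigma$ is logarithmic and has no poles, then $\omega$ is holomorphic.

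Let $k\subset K\subset L$. Dividing $\sigma$ by a square form on $K/k$ gives a square form on $L/K$, which is unique up to $K^\times$ and which we again call $\sigma$. The places of $L/K$ are the places of $L/k$ that are trivial on $K$, and they have the same value of $a$.

\begin{Definition}
The pair $(L/k,\sigma)$ is \emph{log Calabi--Yau} if $\sigma$ is logarithmic and each factor of $L\otimes_k\bar k$ has a normal projective model $X$ with $\Delta_X\geq0$.
\end{Definition}

This property is insensitive to extension of the ground field, because a model can be spread out and specialized.

\subsection{Minimal models}

We use the terminology of \cite{KM} and the following results, over an algebraically closed field.

\begin{enumerate}
\item[(M1)] \cite[Theorems~3.4 and~3.5]{Bir} Let $(X,\Gamma)$ be a $\QQ$-factorial dlt pair, projective over $Z$, with $K_X+\Gamma\sim_{\QQ,Z}M$. Run a minimal model program over $Z$ with ample scaling. If $X\to Z$ is birational and the positive part of $M$ is exceptional, then this part is contracted after finitely many steps. If $M$ is effective, vertical, and does not contain all divisors dominating any one prime divisor of $Z$, then $M$ is contracted.
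\item[(M2)] \cite[Theorem~1.2]{Gon} A projective $\QQ$-factorial dlt pair $(X,\Gamma)$ for which $K_X+\Gamma$ has numerical dimension zero has a minimal model.
\item[(M3)] \cite[Theorem~10 and its proof]{Kol} Let $(X,\Delta)$ be projective, $\QQ$-factorial and dlt with $K_X+\Delta\sim_\QQ0$. If $\lfloor\Delta\rfloor$ is disconnected, then the pair is crepant birational to a $\PP^1$-fibration whose only log canonical places are two disjoint sections.
\item[(M4)] \cite[Theorem~1.2]{HJ} Consider the rationally connected projective varieties $T$ of dimension $d$ which carry a klt pair $(T,\Delta)$ with $\Delta\geq0$ and $2(K_T+\Delta)\sim0$. Each of them is isomorphic in codimension one to a normal member of a bounded family which depends only on $d$.
\end{enumerate}

By (M1), applied to a log resolution, a log Calabi--Yau pair over $\bar k$ has a projective $\QQ$-factorial model $X$ such that $(X,\Delta_X)$ is dlt with $\Delta_X\geq0$. Any given finite set of poles can be made to appear as divisors on $X$. We call this a \emph{dlt model}.

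\begin{Lemma}\label{basic}
Let $(L/k,\sigma)$ be log Calabi--Yau.
\begin{enumerate}
\item[\rm(a)] For every pole $w$ the pair $(L_w/k,\Res_w\sigma)$ is log Calabi--Yau.
\item[\rm(b)] If $L$ is finite over $L_0\supset k$ and $\sigma$ is the pullback of $\sigma_0$, then $(L_0/k,\sigma_0)$ is log Calabi--Yau.
\item[\rm(c)] Suppose that $\sigma$ has no poles and that $L$ is the function field of a geometrically rationally connected variety of dimension $m\geq1$. Then the double cover is Calabi--Yau. Its holomorphic $m$-forms are the multiples of $\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $k=\bar k$. For (a) choose a dlt model on which $w$ is a divisor $E$. By adjunction $E$ is normal, and the divisor $\Delta_E$ of the residue is the different. It is effective and log canonical.

For (b) let $X$ be a projective model of $L$ with $\Delta_X\geq0$. By flattening, $L_0$ has a smooth projective model $V$ whose normalization $V'$ in $L$ maps to $X$. We may assume that $\Delta_V=\Delta^+-\Delta^-$ has simple normal crossings. By \eqref{ram}, $\sigma_0$ is logarithmic, so $(V,\Delta^+)$ is dlt. Again by \eqref{ram}, the pullback of $\Delta^-$ to $V'$ consists of divisors with $a>1$. These are exceptional over $X$. Hence $K_V+\Delta^+\sim_\QQ\Delta^-$ has numerical dimension zero. On the minimal model from (M2) the image of $\Delta^-$ is effective and numerically trivial, so it is zero.

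For (c) let $T$ be a projective model with $\Delta_T\geq0$, and let $\pi\colon Y'\to T$ be its normalization in $\widetilde L$. The cover is connected because $T$ has no holomorphic $m$-form. The coefficients of $\Delta_T$ are $0$ or $\frac12$, and $\pi$ ramifies in codimension one exactly along its support. So $\omega$ has divisor zero on $Y'$. As $\omega$ is holomorphic on a resolution, $Y'$ has canonical singularities. Multiplication by $\omega$ identifies the anti-invariant part of $\pi_*\cO_{Y'}$ with $\cO_T(K_T)$. The variety $T$ is rationally connected with rational singularities, so $H^i(T,\cO_T)=0$ for $i>0$. By Serre duality $H^i(T,\cO_T(K_T))=0$ for $i<m$.
\end{proof}

We also need models adapted to a degeneration.

\begin{Lemma}\label{degen}
Let $k=\bar k\subset K\subset L$, with $K$ algebraically closed in $L$, and let $\sigma$ be logarithmic on $L/k$. Suppose that $L/K$ has a normal projective model over $K$ with $\Delta\geq0$. Let $v$ be a place of $K/k$ and let $W$ be a nonempty finite set of poles over $v$.

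Then $K$ has a smooth model $B$ on which $v$ is a prime divisor $P$, and $L$ has a $\QQ$-factorial model $X$, projective over $B$, with the following properties. The pair $(X,\Delta_X)$ is dlt with $\Delta_X\geq0$, all components of the preimage of $P$ are poles, and these include $W$. In particular $(L_w/K_v,\Res_w\sigma)$ is log Calabi--Yau for $w\in W$.
\end{Lemma}

\begin{proof}
Choose $B$, and extend the given model to a normal projective $X_0\to B$. Let $X_1\to X_0$ be a log resolution on which $W$ appears. Shrink $B$ around the generic point of $P$ until $P$ is principal, all components of its preimage dominate it, and $\Delta_{X_1}$ has no other vertical components.

Let $\Gamma$ be the sum of the reduced preimage of $P$ and the positive horizontal part of $\Delta_{X_1}$. Then $K_{X_1}+\Gamma\sim_\QQ M:=\Gamma-\Delta_{X_1}\geq0$. A minimal model program for this pair contracts only components of $M$, so it contracts no pole.

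The horizontal part of $M$ is exceptional over $X_0$. It is the positive part of the divisor obtained from $M$ by subtracting a large multiple of the pullback of $P$. So we can contract it by the first statement in (M1). What remains of $M$ lies over $P$ and does not contain $W$. By the second statement it is contracted over $B$. On the resulting model $\Gamma=\Delta_X$. The last claim follows by adjunction on the generic fibre over $P$.
\end{proof}

\begin{Lemma}\label{path}
Let $X$ be a $\QQ$-factorial model such that $(X,\Delta_X)$ is dlt. Let $E_0,\dots,E_r$ be a chain of components of $\lfloor\Delta_X\rfloor$, and let $Z_i$ be a component of $E_{i-1}\cap E_i$. Let $R\subset L$ be a ring of functions which are regular at the generic points of all $Z_i$. Suppose that $t\in L$ satisfies $\ord_{E_0}t<0<\ord_{E_r}t$. Then there is a pole $w$, with centre one of the $E_i$ or $Z_i$, such that
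\[
w(Q(t))=0\qquad\text{for all monic polynomials $Q$ over $R$.}
\]
\end{Lemma}

\begin{proof}
The pair has simple normal crossings at the generic point of $Z_i$. The monomial valuations with weights $1-s$ and $s$ on $E_{i-1}$ and $E_i$ join $\ord_{E_{i-1}}$ to $\ord_{E_i}$. For rational $s$ they are multiples of poles. Concatenation gives a path $w_s$, $0\leq s\leq r$. For every $g\in L^\times$ the function $s\mapsto w_s(g)$ is continuous and piecewise affine with rational coefficients.

Let $s_0$ be the first zero of $w_s(t)$. It is rational. For $s<s_0$ we have $w_s(t)<0$ and $w_s\geq0$ on $R$, so that $w_s(Q(t))=w_s(t)\deg Q$. Now let $s$ tend to $s_0$.
\end{proof}

\subsection{Towers}

\begin{Definition}
A \emph{tower} of length $n$ is a chain of fields $K_0\subset K_1\subset\dots\subset K_n=L$ with a square form $\sigma$ on $L/K_0$ such that
\begin{enumerate}
\item[(i)] each $K_i/K_{i-1}$ is the function field of a smooth conic, and
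\item[(ii)] each $(L/K_i,\sigma)$ is log Calabi--Yau.
\end{enumerate}
A pole of the tower is a pole of $\sigma$ on $L/K_0$.
\end{Definition}

In a tower every $K_i$ is algebraically closed in $L$. By \cite{GHS} the models of $L/K_i$ are geometrically rationally connected.

\begin{Example}\label{start}
Put $K_i=\QQ(\alpha_1,\dots,\alpha_i)$ and
\[
\sigma_F=(\dd\alpha_1\wedge\dots\wedge\dd\alpha_n)^2/F^2 .
\]
Because $F$ has degree at most two in each variable, $\Delta$ is effective on the model $(\PP^1)^{n-i}$ of $K_n/K_i$. So we have a tower whenever $\sigma_F$ is logarithmic.
\end{Example}

\section{Tower reductions}\label{secred}

The core of the proof is the following statement.

\begin{Theorem}\label{reduce}
Let $(K_0\subset\dots\subset K_n=L,\sigma)$ be a tower which has a pole. Then there are a pole $w$ and a tower $(K_0\subset\dots\subset L^*,\sigma^*)$ of length $n-1$ such that $L_w$ is a finite extension of $L^*$ and $\Res_w\sigma$ is the pullback of $\sigma^*$.
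\end{Theorem}

We prove it in Sections~\ref{secinit}--\ref{secconj}. In Section~\ref{seccount} we show that the reduction preserves point-counts, and in Section~\ref{secend} we deduce Theorem~\ref{main}.

\subsection{Locating the poles}\label{secinit}

Let $j$ be the largest index such that $L/K_{j-1}$ has a pole. Put $k=K_{j-1}$ and let $C$ be the conic with function field $K_j/k$. Until the end of Section~\ref{secconj} all places are taken over $k$. By the choice of $j$ no pole is trivial on $K_j$, so every pole lies over a closed point of $C$. Either some pole lies over a $k$-rational point, or none does.

If $j=n$ the two cases are covered by the rules \eqref{qdr}. If $j<n$ we must deal with the levels above $j$.

\subsection{A rational pole}\label{secrat}

Suppose that a pole lies over $x\in C(k)$. We construct places $v_i$ of $K_i$ for $j\leq i\leq n$, each lying over the previous one, such that
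\begin{itemize}
\item some pole of $L$ lies over $v_i$, and
\item the residue fields $k_i$ of the $v_i$ satisfy $k_j=k$, and each $k_{i+1}/k_i$ is the function field of a smooth conic.
\end{itemize}
We start with $v_j=\ord_x$. Assume that $v_i$ has been found and that $i<n$.

Let $\Omega$ be an algebraic closure of $K_i$, let $\bar v$ be an extension of $v_i$ to $\Omega$, and let $\mathcal G\subset\operatorname{Gal}(\Omega/K_i)$ be its decomposition group. We have $K_{i+1}\Omega=\Omega(t)$. The extensions of $\bar v$ to $\Omega(t)$ with transcendental residue extension are the Gauss valuations of the closed discs in $\Omega$ whose radii lie in the value group. They are the rational points of a metric tree. The group $\mathcal G$ acts on this tree by isometries and has finite orbits on discs.

Call a disc \emph{polar} if its valuation extends to a valuation of $L\Omega$ that lies over a pole of $L$. The set of polar discs is stable under $\mathcal G$. It is not empty, because a pole over $v_i$ restricts to a place of $K_{i+1}$, whose residue field is transcendental over $k_i$.

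\begin{Lemma}\label{convex}
Every disc on the segment between two polar discs is polar.
\end{Lemma}

\begin{proof}
Let $D$ lie strictly between the polar discs $D_-$ and $D_+$. After a M\"obius transformation of $t$, the disc $D$ is the unit disc, and $t$ has negative valuation at $D_-$ and positive valuation at $D_+$. Choose a finite extension $K$ of $K_i\bar k$ in $\Omega$ over which $t$ is defined, and over which $L/K_i$ has a projective model with $\Delta\geq0$. Let $v$ be the place of $K$ under $\bar v$. By \eqref{ram}, the discs $D_\pm$ come from poles $w_\pm$ of $LK$ over $v$.

Apply Lemma~\ref{degen} with $W=\{w_-,w_+\}$. The fibre of $X$ over the generic point of $P$ is connected, and all its components are poles. So a chain of components joins $w_-$ to $w_+$, with intersections that dominate $P$. Apply Lemma~\ref{path} to this chain and the valuation ring $R$ of $v$. We obtain a pole over $v$ at which $t$ is a unit whose residue is transcendental over $K_v$. Extend this pole to $L\Omega$ compatibly with $\bar v$. Its restriction to $\Omega(t)$ is the valuation of the unit disc.
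\end{proof}

The convex hull of the orbit of a polar disc is a finite tree with rational edge lengths. Its centre is a disc $D$ which is fixed by $\mathcal G$ and, by the lemma, is polar. Let $v_{i+1}$ be the place of $K_{i+1}$ under $D$.

The residue field of $D$ has the form $\bar k_i(s)$. The group $\mathcal G$ acts on it, fixes $k_{i+1}$ pointwise, and acts on $\bar k_i$ through the full Galois group over $k_i$. Hence $k_i$ is algebraically closed in $k_{i+1}$. By L\"uroth's theorem $k_{i+1}/k_i$ has genus zero, so it is the function field of a smooth conic. This completes the construction.

The place $w=v_n$ is a pole. We claim that
\[
K_0\subset\dots\subset K_{j-1}=k_j\subset k_{j+1}\subset\dots\subset k_n=L_w,\qquad\sigma^*=\Res_w\sigma,
\]
is a tower. For $i\leq j-1$ the pair $(L_w/K_i,\sigma^*)$ is log Calabi--Yau by Lemma~\ref{basic}(a). For $j<i<n$ choose a finite extension $K$ of $K_i\bar k$ over which $L/K_i$ has a projective model with $\Delta\geq0$. Apply Lemma~\ref{degen} to an extension of $w$ to $LK$. By \eqref{ram} and Lemma~\ref{basic}(b), the pair $(L_w/k_i,\sigma^*)$ is log Calabi--Yau. This proves Theorem~\ref{reduce} in the first case.

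\subsection{Two conjugate poles}\label{secconj}

Now suppose that no pole lies over a rational point of $C$. Here the residue field of a pole contains new algebraic elements over $k$, and we have to pass to a subfield. We use a prime for the base change to $\bar k$, so $L'=L\bar k$ and $K_i'=K_i\bar k$.

The field $L'$ has poles $w_\pm$ over two different points of $C(\bar k)$. Choose a coordinate $t$ on $C_{\bar k}$ with $w_-(t)<0<w_+(t)$, and a dlt model which contains $w_\pm$. If $\lfloor\Delta\rfloor$ were connected, Lemma~\ref{path} with $R=\bar k$ would give a pole that is trivial on $K_j$. This contradicts the choice of $j$. So (M3) applies, and
\begin{equation}\label{link}
L'=L_0'(z),\qquad\sigma=(\dd z/z)^2\wedge\sigma_0,
\end{equation}
where $\sigma_0$ is a square form without poles on a subfield $L_0'$. The only poles of $\sigma$ are $z=0$ and $z=\infty$. By Lemma~\ref{basic}(a) the pair $(L_0'/\bar k,\sigma_0)$ is log Calabi--Yau. Its models are rationally connected, being dominated by those of $L'$.

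On the double cover we have $\omega=(\dd z/z)\wedge\omega_0$, where $\omega_0$ is holomorphic. Let $\xi=z\,\partial/\partial z$ be the derivation of $L'$ with kernel $L_0'$. Then $\omega_0$ is the contraction of $\omega$ with $\xi$.

\begin{Lemma}\label{descend}
The field $L_0'$ and the form $\sigma_0$ descend to a subfield $L_0\subset L$ over $k$.
\end{Lemma}

\begin{proof}
Let $m$ be the transcendence degree of $L/k$. If $m=1$ then $L_0'=\bar k$ is Galois stable. Otherwise the double cover of $L'$ has a model $Y_0\times\PP^1$, where $Y_0$ is a smooth projective model of the double cover of $L_0'$. By Lemma~\ref{basic}(c) its holomorphic $(m-1)$-forms are the multiples of $\omega_0$. So, up to a constant, $\xi$ is the only derivation of $L'/\bar k$ whose contraction with $\omega$ is holomorphic. Hence its kernel $L_0'$ is stable under $\operatorname{Gal}(\bar k/k)$.

The Galois group permutes the two poles. So each element sends $z$ to $cz^{\pm1}$ for some $c\in L_0'$. It fixes $\sigma$, and by \eqref{link} it fixes $\sigma_0$.
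\end{proof}

The next lemma says that the symmetry $z\mapsto\lambda z$ respects the tower.

\begin{Lemma}\label{stable}
For $j\leq i\leq n$ there are $c_i\in L_0'$ and $m_i\geq1$ such that $K_i'=(K_i'\cap L_0')(z_i)$ with $z_i=c_iz^{m_i}$.
\end{Lemma}

\begin{proof}
The case $i=n$ is clear. Let $i<n$ and $0\neq g\in K_i'$. We have
\[
\xi(g)\,\omega=\dd g\wedge\omega_0 .
\]
The right hand side is regular at every place of the double cover which is trivial on $K_i'$. So $\xi(g)\omega$ induces a holomorphic top form on the generic fibre over $K_i'$. The pair $(L/K_i,\sigma)$ has no poles. By Lemma~\ref{basic}(c) we get $\xi(g)\in K_i'$.

It follows that the rational function $g(\lambda z)$ of a new variable $\lambda$ has all its Taylor coefficients at $\lambda=1$ in $K_i'$. Therefore it lies in $K_i'(\lambda)$. Write $g$ in lowest terms as a quotient of polynomials in $z$ over $L_0'$. Divide the numerator and denominator by one nonzero term of the denominator. Then each resulting term $cz^l$ is a coefficient of the reduced and normalized fraction $g(\lambda z)$, and so it lies in $K_i'$.

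Thus $K_i'$ is generated by monomials $cz^l$ with $c\in L_0'$. Their exponents form a group $m_i\ZZ$. This group is not zero because the place $z=0$ is nontrivial on $K_j'$.
\end{proof}

For $i\geq j$ put $K_i^0=K_i\cap L_0$. By Galois descent $K_i^0\bar k=K_i'\cap L_0'$. So the transcendence degree of $K_i^0$ is one less than that of $K_i$, and $K_j^0=k$. Moreover $K_i^0$ is algebraically closed in $L_0$. We claim that
\[
K_0\subset\dots\subset K_{j-1}=K_j^0\subset K_{j+1}^0\subset\dots\subset K_n^0=L_0,\qquad\sigma^*=\sigma_0,
\]
is a tower.

Since $z_i$ is transcendental over $L_0'$, the compositum $K_iK_{i+1}^0$ is the base change of $K_{i+1}^0/K_i^0$ to $K_i$. It is a subfield of $K_{i+1}$, so it has genus zero. This gives condition (i).

In the same way $K_iL_0$ is the base change of $L_0/K_i^0$ to $K_i$, and $L$ is finite over it. We have $\sigma=m_i^{-2}(\dd z_i/z_i)^2\wedge\sigma_0$. So, relative to $K_i$, the form $\sigma$ is the pullback of $\sigma_0$ up to a scalar. By Lemma~\ref{basic}(b) the pair $(L_0/K_i^0,\sigma_0)$ is log Calabi--Yau for $i\geq j$.

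Finally let $w$ be the pole of $L$ under $z=0$. Its residue field is a finite extension of $L_0$, and $\Res_w\sigma$ is the pullback of $\sigma_0$. By Lemma~\ref{basic}(a) and (b) the pair $(L_0/K_i,\sigma_0)$ is log Calabi--Yau for $i\leq j-1$. This gives condition (ii), and Theorem~\ref{reduce} is proved.\qed

\subsection{Point-counts}\label{seccount}

Fix a prime $p$. In this section cohomology means $p$-adic \'etale cohomology over $\bar\QQ_p$, as a representation of $\operatorname{Gal}(\bar\QQ_p/\QQ_p)$. These representations are de Rham. The exact functor $D_{\rm dR}$ turns them into algebraic de Rham cohomology with its Hodge filtration, compatibly with pullbacks, residue maps and duality, see \cite{DN}. We write $\gr^i$ for the graded pieces of this filtration. An irreducible constituent is \emph{visible} if its $\gr^0$ is not zero.

\begin{Lemma}\label{trace}
Let $V$ be a smooth $\QQ$-variety. For all large $p$ and all $q=p^r$,
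\[
[V]_q\equiv\sum_i(-1)^i\sum_M\tr\big(\varphi^r\mid D_{\rm cris}M\big)\mod q\ZZ_p,
\]
where $M$ runs through the visible constituents of $H^i_c(V)$, counted with multiplicity.
\end{Lemma}

\begin{proof}
Both sides are additive. By resolution of singularities we may assume that $V$ is smooth and projective with good reduction. Then its cohomology is crystalline \cite{Fal}. The formula is an equality if we include all constituents, by the crystalline trace formula \cite{KMe}. For a constituent which is not visible, all Hodge slopes are at least one. By weak admissibility so are all Newton slopes. So the trace of $\varphi^r$ on it is divisible by $p^r$.
\end{proof}

Let $U=\mathbb A^n\setminus\{F=0\}$. Because $U$ is smooth and affine, $\gr^nH^i(U)=0$ for $i\neq n$. The space $\gr^nH^n(U)$ consists of the $n$-forms on $U$ with logarithmic poles \cite{Del2}. Such a form has at most simple poles on $\PP^n$. Since $\deg F=n$, it is a constant multiple of $\dd\alpha_1\wedge\dots\wedge\dd\alpha_n/F$. By duality we obtain:
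\begin{equation}\label{one}
\text{$H^\bullet_c(U)$ has one visible constituent if $\sigma_F$ is logarithmic, and none otherwise.}
\end{equation}
If $\sigma_F$ is not logarithmic, then Lemma~\ref{trace} and \eqref{c2F} show that $c_2^{(q)}(G)$ vanishes for almost all $q$.

Assume from now on that $\sigma_F$ is logarithmic. Apply Theorem~\ref{reduce} repeatedly to the tower in Example~\ref{start}. We arrive at a tower over $\QQ$ without poles. Let $d$ be its length, let $\sigma_{\rm fin}$ be its square form, and let $Y$ be a smooth projective model of its double cover. We will see in Section~\ref{secend} that $d$ is the dimension of the $c_2$.

\begin{Proposition}\label{count}
The congruence \eqref{maineq} holds for almost all $q$.
\end{Proposition}

\begin{proof}
Let $\sigma$ be a logarithmic square form on a field $L$ of transcendence degree $m$ over $\QQ$. Let $H(\sigma)$ be the direct limit of $H^m(V)$ over the smooth models $V$ of $\widetilde L$, under restriction to open subsets. A nonzero logarithmic form is never exact \cite{Del2}. So $\omega$ defines a nonzero class in the $m$th step of the Hodge filtration of $D_{\rm dR}H(\sigma)$. Let $N(\sigma)\subset H(\sigma)$ be the smallest subrepresentation whose $D_{\rm dR}$ contains this class. It is finite dimensional, and $\gr^mN(\sigma)\neq0$.

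Pullback to a finite extension of $L$ is injective on $H(\sigma)$, so it does not change $N(\sigma)$. At a pole $w$ the double cover is \'etale, and its fibre is the double cover of $\Res_w\sigma$. The residue map $H(\sigma)\to H(\Res_w\sigma)(-1)$ sends the class of $\omega$ to that of its residue. So $N(\Res_w\sigma)(-1)$ is a subquotient of $N(\sigma)$.

The representation $N(\sigma_F)$ is a subquotient of $H^n(U)$. By Theorem~\ref{reduce}, $N(\sigma_{\rm fin})$ is therefore a subquotient of $H^n(U)(n-d)$. It is also a subquotient of $H^d(Y)$, because the square root of $\sigma_{\rm fin}$ is holomorphic on $Y$. Choose a constituent $M_0$ of $N(\sigma_{\rm fin})$ with $\gr^dM_0\neq0$. By Poincar\'e duality $M=M_0^\vee(-d)$ is a visible constituent of both $H^n_c(U)$ and $H^d(Y)$.

By \eqref{one} it is the only visible constituent for $U$. If $d\geq1$, then by Lemma~\ref{basic}(c) the visible constituents for $Y$ are $H^0(Y)$ and $M$. If $d=0$, then $H^0(Y)$ is the sum of its invariant part, which is trivial, and its anti-invariant part, which is $M$. With $\tau=\tr(\varphi^r\mid D_{\rm cris}M)$, Lemma~\ref{trace} gives
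\[
[U]_q\equiv(-1)^n\tau,\qquad[Y]_q\equiv1+(-1)^d\tau\mod q .
\]
By \eqref{c2F} we have $c_2^{(q)}(G)\equiv[U]_q$. As $n$ is odd, the result follows.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}\label{secend}

Suppose that $c_2(G)$ is nonzero in infinitely many characteristics. Then $\sigma_F$ is logarithmic, and Proposition~\ref{count} gives (a). Part (b) follows from Lemma~\ref{basic}(c), applied over each field of the final tower. It remains to identify $d$ and to prove (c).

For the dimension we use an elementary fact. Let $\lambda$ run through finitely many distinct algebraic integers in $\bar\QQ_p$, let $m_\lambda\in\ZZ$, and normalize the valuation by $v_p(p)=1$. Then
\begin{equation}\label{cancel}
\sum_\lambda m_\lambda\lambda^r\equiv0\mod p^r\ \text{ for all $r\geq1$}\quad\Longrightarrow\quad m_\lambda=0\ \text{ whenever }v_p(\lambda)<1 .
\end{equation}
Indeed, the rational function $\sum m_\lambda/(1-\lambda x/p)$ then has integral Taylor coefficients, so it has no pole in the open unit disc.

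\begin{Lemma}
The length $d$ of the final tower is the dimension of $c_2(G)$.
\end{Lemma}

\begin{proof}
By \eqref{maineq}, $Y$ gives a model of dimension $d$. Let $X$ be any model, and assume $d\geq1$. Choose a large $p$ such that $c_2^{(p^r)}(G)\not\equiv0$ for some $r$. Then Frobenius has an eigenvalue $\lambda$ on $H^d(Y)$ with $v_p(\lambda)<1$. It has weight $d$, so it differs from $1$ and from the eigenvalues on the other $H^i(Y)$.

Compare \eqref{maineq} with the congruence for $X$. By \eqref{cancel}, $\lambda$ is an eigenvalue on the $\ell$-adic cohomology $H^i_c(X_{\bar\FF_p})$ for some $i$. Since this group has weights at most $i$, we have $i\geq d$ \cite{Del1}. If $i>\dim X_\QQ$, all its eigenvalues are divisible by $p$ \cite{SGA}. Hence $\dim X_\QQ\geq i\geq d$.
\end{proof}

For (c) we may assume $d\geq1$. Over $\CC$ the top field of the final tower has a projective model $T$ with $\Delta_T\geq0$. It is rationally connected, the pair $(T,\Delta_T)$ is klt, and $2(K_T+\Delta_T)\sim0$. These properties survive if we replace $T$ by a normal projective variety which is isomorphic to it in codimension one. So by (M4) we may assume that $T$ has a very ample divisor $A$ with $A^d$ bounded in terms of $d$.

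Let $\pi\colon Y'\to T$ be the normalization in the double cover. As in the proof of Lemma~\ref{basic}(c), $Y'$ has canonical singularities and trivial canonical class. The divisor $\pi^*A$ is ample and base point free. By Kawamata--Viehweg vanishing its positive multiples have no higher cohomology. By Castelnuovo--Mumford regularity $(d+2)\pi^*A$ is very ample \cite[Example~1.8.22]{Laz}. It embeds $Y'$ with degree $2(d+2)^dA^d$. Projective varieties of fixed dimension and bounded degree form a bounded family, and $Y'$ is birational to $Y_\CC$. This proves Theorem~\ref{main}.\qed

\medskip

The graph entered Theorem~\ref{reduce} only through the degrees of $F$ in the individual variables. So the same reduction applies to any logarithmic form $\dd\alpha_1\wedge\dots\wedge\dd\alpha_n/F$ with $F$ of degree at most two in each variable, over any field of characteristic zero. Second Symanzik polynomials with masses and momenta satisfy this degree condition.

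\section{Geometries}\label{secgeo}

\subsection{Small dimensions}

In dimensions up to two the double covers in Theorem~\ref{main} are classical.

\begin{Corollary}\label{small}
Let $c_2(G)$ be nonzero in infinitely many characteristics, and let $d$ be its dimension.
\begin{enumerate}
\item[\rm(a)] If $d=0$, there is an integer $D\neq0$ such that $-c_2^{(q)}(G)$ is the Legendre symbol $(D/q)$ for almost all $q$.
\item[\rm(b)] If $d=1$, there is an elliptic curve $E/\QQ$ with $-c_2^{(q)}(G)\equiv q+1-[E]_q$ for almost all $q$.
\item[\rm(c)] If $d=2$, the variety $Y$ can be taken to be a K3 surface with a genus one fibration. In particular its geometric Picard number is at least two.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (a), $Y$ is given by $y^2=D$. In (b), $Y$ has genus one and we take its Jacobian. In (c), the minimal model of $Y$ is a K3 surface, and blowing down does not change point-counts modulo $q$. We may assume that $Y\to T_1$ is a morphism. The canonical divisor of $Y$ is supported on all the exceptional curves over the minimal model, and it has degree zero on a fibre of genus one. So these curves lie in fibres, and the fibration descends to the K3 surface.
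\end{proof}

\subsection{Quartic surfaces}

\begin{proof}[Proof of Corollary~\ref{quartic}]
Let $X\subset\PP^3$ be the surface $f=0$, so that $[f]_q\equiv1-[X]_q$. Fix a prime $\ell$. For smooth $X$ let $V_X$ be the primitive part of $H^2(X_{\bar\QQ},\QQ_\ell(1))$, which has dimension $21$. The monodromy group of the family of smooth quartics is Zariski dense in ${\rm O}_{21}$. By Hilbert irreducibility, for $f$ outside a thin set the surface $X$ is smooth and the Zariski closure of the Galois image contains ${\rm SO}(V_X)$, see \cite{Ter}. Take such an $f$ and suppose that $c_2^{(q)}(G)\equiv a+b[f]_q$ for almost all $q$, with $b\neq0$.

Over a suitable number field $K$, the surface $X$ has ordinary reduction at a set of primes of density one \cite{BZ}. Consider those of degree one and large residue characteristic $p$. At each of them Frobenius has an eigenvalue $\lambda$ on $H^2(X)$ with $v_p(\lambda)=0$. By \eqref{cancel} the $c_2$ does not vanish in characteristic $p$, so Theorem~\ref{main} applies. Again by \eqref{cancel}, $\lambda$ is an eigenvalue on $H^2(Y)$. So $H^2(Y,\cO)\neq0$, which forces $d=2$.

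By Corollary~\ref{small}(c), the orthogonal complement $V_Y$ of the divisor classes in $H^2(Y_{\bar\QQ},\QQ_\ell(1))$ has dimension at most $20$. The number $\lambda/p$ is not a root of unity, so it is an eigenvalue on both $V_X$ and $V_Y$.

Enlarge $K$ so that the Zariski closure $\mathbb G$ of its Galois group in ${\rm O}(V_X)\times{\rm O}(V_Y)$ is connected. The kernel of the second projection is a normal subgroup of ${\rm SO}_{21}$. It has positive dimension because $\dim{\rm SO}_{21}>\dim{\rm SO}_{20}$, so it is all of ${\rm SO}_{21}$. Hence $\mathbb G={\rm SO}_{21}\times\mathbb G_Y$, where $\mathbb G_Y$ is the image of the second projection.

The pairs $(g,g')\in\mathbb G$ for which $\det(x-g)/(x-1)$ and $\det(x-g')$ have a common root form a proper closed subset that is stable under conjugation. By Chebotarev's theorem it contains the Frobenius elements of a set of primes of density zero. This is a contradiction.
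\end{proof}

\subsection{$\phi^4$ theory}

Hourglass chains give $\phi^4$ graphs of unbounded loop order whose $c_2$ has bounded dimension \cite{SY}. By Theorem~\ref{main}, no construction with this property can leave a fixed finite list of families. For $d\leq1$ this says little, and Schnetz's conjecture is an arithmetic statement about the discriminants $D$ and the curves $E$ in Corollary~\ref{small}. In higher dimensions the theorem splits the conjecture into two problems.

\begin{Question}
Fix $d$ and let $G$ run through the primitive $\phi^4$ graphs whose $c_2$ has dimension $d$. Can the varieties $Y$ be chosen from finitely many birational classes over $\CC$? If so, do only finitely many twists over $\QQ$ occur?
\end{Question}

\end{document}
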